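\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Connected components of real tensor ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the set of real tensors of rank $r$ and the set of real tensors of border rank $r$ are path-connected in every format and for every $r$ below the complex generic rank. This removes the hypothesis on secant dimensions from a theorem of Comon, Lim, Qi, and Ye. The conclusion extends to the generic rank unless the last proper secant variety is a hypersurface, in which case it can fail. One step above the generic rank, border rank can have arbitrarily many components. We also count the components of the set of real symmetric tensors of even order $d\ge4$, dimension $n\ge3$, and symmetric rank $r$, for every $r<\binom{n+d-1}{d}/n$. The number, previously stated to be $r+1$, is $r+1$ only for $r\le d/2+1$. It then drops to three, and it is one as soon as $r>\max\{3d/2,8\}$.
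\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$ and let $V_1,\dots,V_d$ be real vector spaces of dimensions $2\le n_1\le\dots\le n_d$. The \emph{rank} of $A\in V_1\otimes\dots\otimes V_d$ is the least $r$ for which
\[
A=\sum\nolimits_{i=1}^r v_{1,i}\otimes\dots\otimes v_{d,i},\qquad v_{j,i}\in V_j .
\]
The \emph{symmetric rank} of $A\in\Sym^d(\RR^n)$ is the least $r$ for which $A=\sum_{i=1}^r\pm v_i^{\otimes d}$ with $v_i\in\RR^n$. In either setting, the \emph{border rank} of $A$ is the least $r$ such that $A$ is a limit of real tensors of rank at most $r$. We write $\sigma_r$ for the Zariski closure of the complex tensors of rank at most $r$. The \emph{complex generic rank} $r_g$ is the least $r$ for which $\sigma_r$ is the whole space. Put
\[
N(n,d)=\binom{n+d-1}{d}=\dim\Sym^d(\RR^n).
\]

This article is about the connected components of the sets of real tensors of rank, or border rank, exactly $r$. Comon, Lim, Qi, and Ye \cite{CLQY} proved that the complex analogues are path-connected for $r\le r_g$. Over $\RR$ they obtained path-connectedness \cite[Theorem~4.7]{CLQY} when $r<r_g$ and
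\begin{equation}\label{eq:old}
\dim\sigma_r-\dim\sigma_{r-1}>n_1+\dots+n_{d-1}-d+2,
\end{equation}
and they suggested that \eqref{eq:old} might be unnecessary. The condition is not automatic: both sides equal $3$ for $2\times2\times4$ tensors and $r=3$. We prove the following two results.

\begin{enumerate}[\upshape (A)]
\item The real tensors of rank $r$, and those of border rank $r$, form path-connected sets for every $r<r_g$. The same holds for $r=r_g$ unless $\sigma_{r_g-1}$ is a hypersurface.
\item Let $d\ge4$ be even, $n\ge3$, and $1\le r<N(n,d)/n$. Put $\tau=\max\{3d/2,8\}$. The tensors of symmetric rank $r$ in $\Sym^d(\RR^n)$ form $r+1$ components if $r\le d/2+1$, three components if $d/2+2\le r\le\tau$, and one component if $r>\tau$.
\end{enumerate}

Statement (B) corrects \cite[Theorem~4.4(ii)]{CLQY}, which gives $r+1$ components throughout the same range.\footnote{Statements and numbering quoted from \cite{CLQY} are those of the arXiv text.} The argument there takes decompositions with different numbers of minus signs to lie in different components. As we will see, they usually do not.

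\subsection*{Outline}
Table~\ref{tab} shows where each result is proved. The proof of (A) needs no knowledge of which Segre varieties are defective. It rests on classifying the common factors of the multilinear forms that are singular at general points. The symmetric version of that classification leads to the rank lower bounds behind (B).

\begin{table}[ht]
\centering
\caption{Guide to the results, all over $\RR$.}\label{tab}
\footnotesize
\begin{tabular}{l|l|l|l}
 & Range & Components & Reference\\ \hline\hline
rank, border rank & $r\le r_g$, $\sigma_{r-1}$ not a hypersurface & one & Thm~\ref{thm:A}\\ \hline
rank, border rank & $r=r_g$, $\sigma_{r-1}$ a hypersurface & can exceed one & Prop~\ref{prop:hyp}\\ \hline
border rank & $r=r_g+1$ & unbounded & Prop~\ref{prop:many}\\ \hline
symmetric (border) rank, $d$ odd & $r\le r_g$, $\sigma_{r-1}$ not a hypersurface & one & Thm~\ref{thm:odd}\\ \hline
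symmetric rank, $d$ even & $r<N(n,d)/n$ & $r+1$, three, or one & Thm~\ref{thm:B}
\end{tabular}
\end{table}

\subsection*{Motivation and earlier work}
As explained in \cite{CLQY}, a path-following method confined to a set of fixed rank cannot leave the component in which it starts. We take from that paper the strategy of showing that decompositions with a sum of smaller rank have codimension at least two. Reznick \cite{Rez} discovered that the law of inertia fails for binary sextics, and (B) measures the topological effect of such failures. Ballico \cite{Bal} proved, in a smaller range, the kind of rank bound that appears in Proposition~\ref{prop:indef}. The threshold $\tau$ comes from theorems of Blekherman \cite{Ble} and of Baldi, Blekherman, and Sinn \cite{BBS}. We also use the grids of di Dio and Kummer \cite{DK} and adapt the differential Horace method of Alexander and Hirschowitz \cite{AH,BO}.

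\section{Secant varieties and general points}\label{sec:back}

Let $W$ be a complex space of tensors or of symmetric tensors, and let $X\subseteq W$ be the smooth variety of its rank-one elements, so that $0\notin X$. Write $\PP X$ for its projectivization and $X(\RR)$ for its real points. The affine cone $\sigma_r$ is the closure of the image of
\[
\varphi\colon X^r\to W,\qquad (x_1,\dots,x_r)\mapsto x_1+\dots+x_r,
\]
and $\sigma_0=\{0\}$. A \emph{general} point is one outside a suitable proper Zariski closed subset. On a smooth irreducible real variety with real points, general points may be taken real. We use the following standard facts.

\emph{Terracini's lemma.} For general $x_1,\dots,x_s\in X$, the variety $\sigma_s$ is smooth at $x_1+\dots+x_s$, with tangent space $\sum_i\T_{x_i}X$. The annihilator of this space consists of the multilinear forms, or forms of degree $d$, that are singular at the $s$ points.

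\emph{Palatini's lemma} \cite{Adl}. For any irreducible nondegenerate variety and any $u\ge s$,
\begin{equation}\label{eq:pal}
\dim\sigma_u-\dim\sigma_s\ge\min\{2(u-s),\ \codim\sigma_s\}.
\end{equation}

\emph{The Alexander--Hirschowitz theorem} \cite{AH}, abbreviated AH. In $\Sym^d(\CC^n)$ with $d\ge3$, we have $\dim\sigma_s=\min\{sn,N(n,d)\}$, except that $\sigma_s$ is a hypersurface for $(n,d,s)=(3,4,5)$, $(4,4,9)$, $(5,4,14)$, $(5,3,7)$. Note that $sn\ge N(n,d)$ in all four exceptions.

\emph{Semialgebraic sets} \cite{BCR}. A connected semialgebraic set is path-connected. A connected semialgebraic manifold remains connected when a semialgebraic subset of codimension at least two is removed.

\begin{lemma}\label{lem:scale}
Let $Z\subseteq X^u$ be an irreducible subvariety that dominates $(\PP X)^u$ and satisfies $\varphi(Z)\subseteq\sigma_s$, where $u\ge s$. Then $\codim Z\ge\min\{2(u-s),\codim\sigma_s\}$.
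\end{lemma}

\begin{proof}
The image $\sum_i\T_{x_i}X$ of the differential of $\varphi$ depends only on the projective points $[x_i]$. So it has dimension $\dim\sigma_u$ at a general point of $Z$. Restricting the differential to $Z$ gives $\dim\sigma_s\ge\dim\sigma_u-\codim Z$. Now apply \eqref{eq:pal}.
\end{proof}

For $r\le r_g$, let $Z_r=\varphi^{-1}(\sigma_{r-1})$, a proper closed subset of $X^r$.

\begin{lemma}\label{lem:crit}
Let $r\le r_g$ and let $\mathcal C$ be a connected component of $X(\RR)^r$. Suppose that $\varphi(\mathcal C\setminus Z_r)$ is connected, as is the case when $\codim Z_r\ge2$. Then the tensors of rank $r$ in $\overline{\varphi(\mathcal C)}$ form a nonempty path-connected set, and so do those of border rank $r$.
\end{lemma}

\begin{proof}
The set $\varphi(\mathcal C\setminus Z_r)$ is dense in $\overline{\varphi(\mathcal C)}$, and its points have rank and border rank $r$. So each of the two semialgebraic sets lies between a connected set and its closure.
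\end{proof}

\section{Path-connectedness of real rank and real border rank}\label{sec:segre}

In this section $W$ is the complexification of $V_1\otimes\dots\otimes V_d$. The manifold $X(\RR)$ is connected, being the image of $\prod_j(V_j\setminus\{0\})$. For $I\subseteq\{1,\dots,d\}$ we put $N_I=\prod_{j\in I}n_j$. An \emph{$I$-form} is a multilinear form in the factors indexed by $I$.

\subsection{Ranks up to the generic rank}

An irreducible factor of a multilinear form is an $I$-form for some $I$, and distinct factors involve disjoint sets $I$.

\begin{lemma}\label{lem:fixS}
Let $L$ be the space of multilinear forms singular at $s\ge1$ general points $x_1,\dots,x_s\in X$. Suppose that $\dim L\ge2$ and that an irreducible $I$-form $h$ divides every element of $L$. Let $J$ be the complement of $I$, and write $x_i=a_i\otimes b_i$ accordingly. Then $N_I=s+1<N_J$, the form $h$ vanishes at every $a_i$, and
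\begin{equation}\label{eq:L}
L=h\cdot\{\text{$J$-forms vanishing at }b_1,\dots,b_s\}.
\end{equation}
Moreover, $h$ is the only irreducible common factor of $L$.
\end{lemma}

\begin{proof}
Since $\dim L\ge2$, the set $J$ is nonempty. Up to scale, $h$ is determined by $I$ and the unordered configuration. Its order of vanishing at $a_i$ is a constructible function of the configuration, hence constant for general configurations. By symmetry, this order does not depend on $i$.

Suppose the order is zero. If $h\ell\in L$, then $\ell$ is singular at every $b_i$. So $h'\ell\in L$ for every $I$-form $h'$, a contradiction.

Suppose the order is at least two. Any $I$-form singular at all $a_i$, multiplied by any $J$-form, lies in $L$. So $h$ is the only such $I$-form up to scale. By Terracini's lemma and \eqref{eq:pal}, the $I$-forms singular at $a_1,\dots,a_{s-1}$ form a space of dimension at least three. Choose $h'$ in this space, vanishing at $a_s$ and not proportional to $h$. If $\ell\ne0$ vanishes at $b_s$, then $h'\ell$ lies in $L$ and is not divisible by $h$, a contradiction.

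Hence the order is one, which gives \eqref{eq:L}. Replacing $h$ in \eqref{eq:L} by any $I$-form that vanishes at all $a_i$ again yields elements of $L$, so $h$ is the only such form. General points impose independent conditions. Therefore $N_I=s+1$ and $\dim L=N_J-s\ge2$.

A second irreducible common factor would be an $I'$-form with $I'\subseteq J$ and $N_{I'}=s+1$. It would give $N_J-s=\dim L\le N_J/(s+1)$, that is, $N_J\le s+1$, which is false.
\end{proof}

\begin{theorem}[Connectedness of real rank and real border rank]\label{thm:A}
Let $1\le r\le r_g$. If $r=r_g$, assume that $\sigma_{r-1}$ is not a hypersurface. Then the set of tensors of rank $r$ in $V_1\otimes\dots\otimes V_d$ is path-connected, and so is the set of tensors of border rank $r$.
\end{theorem}

\begin{proof}
Put $s=r-1$. We have $\codim\sigma_s\ge2$, by \eqref{eq:pal} if $r<r_g$ and by assumption otherwise. By Lemma~\ref{lem:crit}, it suffices to show that $S=\varphi(X(\RR)^r\setminus Z_r)$ is connected. We may assume that $Z_r$ contains an irreducible divisor, so in particular $s\ge1$.

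By Lemma~\ref{lem:scale}, this divisor does not dominate $(\PP X)^r$. It is therefore the full preimage of a divisor in $(\PP X)^r$, whose equation we may assume to involve the last point. So for general $x_1,\dots,x_s$ there is a divisor $Y\subseteq\PP X$ such that
\[
x_1+\dots+x_s+ty\in\sigma_s\qquad\text{for all } [y]\in Y,\ t\in\CC .
\]
Differentiating at $t=0$ shows that $L=(\sum_i\T_{x_i}X)^\perp$ vanishes on $Y$. Thus $L$ has a common factor $h$, and Lemma~\ref{lem:fixS} applies.

View tensors as $N_I\times N_J$ matrices, where $N_I=r$. The matrices of rank less than $r$ form an irreducible variety that contains $\sigma_s$ and has codimension $N_J-s=\dim L=\codim\sigma_s$. This variety is therefore $\sigma_s$. Fix general real $x_1,\dots,x_s$, and take $h$ real. For $a\otimes b\in X(\RR)$ we get
\begin{equation}\label{eq:last}
(x_1,\dots,x_s,a\otimes b)\notin Z_r\iff h(a)\ne0\ \text{ and }\ b\notin\spn\{b_1,\dots,b_s\}.
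\end{equation}

We claim that these tensors $a\otimes b$ form a connected set. The $J$-forms in \eqref{eq:L} have no common factor, so the excluded $b$ have codimension at least two and the allowed $b$ form a connected set. Since $a\otimes b=(-a)\otimes(-b)$, it remains to see that $\{h>0\}\subseteq\prod_{j\in I}V_j$ is connected. Regard $h$ as a linear form in one of its vector variables. Its coefficients have no common factor, so they vanish simultaneously only in codimension at least two. Over the connected complement of that locus, $\{h>0\}$ is a bundle of open half-spaces. This proves the claim.

Finally, let $x,x'\in X(\RR)^r\setminus Z_r$. This set is open in a manifold, so we may move $x$ and $x'$ slightly and assume that the pair is general. Replace the entries of $x$ by those of $x'$ one at a time. By the claim, each replacement can be made along a path avoiding $Z_r$, and so $S$ is connected.
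\end{proof}

\begin{corollary}[Cubical tensors of order three]
If $n\ne3,7$, then the real $n\times n\times n$ tensors of rank $r$, and those of border rank $r$, form path-connected sets for all $r\le r_g$.
\end{corollary}

\begin{proof}
For $n\ne3$, Lickteig \cite{Lic} proved that $\dim\sigma_s=\min\{s(3n-2),n^3\}$. If this equals $n^3-1$, then $3n-2$ divides $27(n^3-1)$, hence divides $19$, and so $n=7$.
\end{proof}

\subsection{Sharpness of the range}

The assumption at $r=r_g$ cannot be omitted. The first example below is the expected one, a determinant. The second shows that for border rank it is not the only one.

\begin{proposition}\label{prop:hyp}
\begin{enumerate}[\upshape (i)]
\item If $r=n_d=n_1\cdots n_{d-1}$, then $r=r_g$, and the sets of real tensors of rank $r$ and of border rank $r$ each have two components.
\item The set of real $3\times3\times3$ tensors of border rank $r_g=5$ is disconnected.
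\end{enumerate}
\end{proposition}

\begin{proof}
(i) The irreducible factors of a nonzero real multilinear form are distinct, real up to scale, and linear in some variable. So its real zeros determine it up to scale. In other words, every hyperplane in $V_1\otimes\dots\otimes V_{d-1}$ is spanned by real rank-one tensors. A tensor whose $r\times r$ flattening is singular therefore has rank less than $r$, and both sets equal $\GL_r(\RR)$.

(ii) By Strassen \cite{Str}, $\sigma_4$ is a hypersurface $\{F=0\}$ of degree nine. A general $A\in\sigma_4$ is equivalent under $\GL_3(\CC)^3$ to $\sum_{i=1}^4a_i^{\otimes3}$, where any three $a_i$ are independent. If $\sum_ia_i\otimes Pa_i\otimes a_i$ is symmetric in its first two factors, then the four bivectors $a_i\wedge Pa_i$ are nonzero multiples of one another. Being divisible by every $a_i$, they vanish, so $P$ is scalar.

Thus the maps $P,Q$ that make $(1\otimes P\otimes Q)A$ a nonzero symmetric tensor are invertible, and each is the unique solution, up to scale, of a linear system. If $A$ is real, they can be chosen real. The only typical rank of real ternary cubics is four \cite{Ban}. Hence all real points of $\sigma_4$ outside a proper subvariety have border rank at most four.

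It follows that $\{F=0\}$ meets the open set of tensors of border rank at least five in codimension at least two. So $F$ cannot change sign on a component of that set. A general sum $B$ of five real rank-one tensors has border rank five and $F(-B)=-F(B)\ne0$. Thus $B$ and $-B$ lie in different components.
\end{proof}

Above the generic rank, \cite[Proposition~4.9]{CLQY} gives an example with four components. There is in fact no bound. The construction uses the relation between typical ranks and nonsingular bilinear maps studied by Sumi, Miyazaki, and Sakata \cite{SMS}.

\begin{proposition}\label{prop:many}
Let $n=4m$ with $m\ge2$. The real $4\times n\times3n$ tensors of border rank $r_g+1=3n+1$ form at least $m+1$ components.
\end{proposition}

\begin{proof}
Let $L_A\subseteq\RR^4\otimes\RR^n$ be the span of the $3n$ slices of $A$. Let $U$ be the open set of those $A$ for which $L_A$ has dimension $3n$ and contains no real rank-one matrix. Tensors in $U$ have rank greater than $3n$, and since $U$ is open, so is their border rank.

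By Bertini's theorem, a general real subspace of dimension at least $3n$ through a real rank-one matrix meets $\PP^3\times\PP^{n-1}$ in a smooth irreducible variety that spans it. This variety has a real point, so the subspace is spanned by real rank-one matrices. It follows that $r_g=3n$, that every $A\notin U$ has border rank at most $3n$, and that every $A$ has border rank at most $3n+1$. So $U$ is the set in question.

For $A\in U$, the quotient by $L_A$ is a nonsingular bilinear map $\beta\colon\RR^4\times\RR^n\to\RR^n$. The class of $x\mapsto\beta(e_1,\cdot)^{-1}\beta(x,\cdot)$ in $\pi_3(\GL_n(\RR))=\mathbb Z$ is locally constant on $U$. Left multiplication by unit quaternions represents a generator. Let $x\in\mathbb H$ act on $\mathbb H^m$ by $x$ in $j$ coordinates and by $\bar x$ in the others. This gives the class $2j-m$, for each $j=0,\dots,m$.
\end{proof}

\section{Path-connectedness of real symmetric rank: odd order}\label{sec:ver}

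From now on all tensors and ranks are symmetric, $n\ge3$, and $v^d$ stands for $v^{\otimes d}$. Real rank and border rank are unchanged when the ambient space is enlarged, as one sees by projecting back. The estimates of this section will be needed in several degrees, so we state them in $\Sym^a(\CC^n)$.

\begin{lemma}\label{lem:fixV}
Let $a\ge3$ and $(n,a,s)\ne(3,3,2)$. Let $L$ be the space of forms of degree $a$ that are singular at $s$ general points and vanish at $q$ further general points. Assume that $q=0$ or that $a$ is odd. If $\dim L\ge2$, then $L$ has no common factor.
\end{lemma}

\begin{proof}
First let $q=0$, and we may take $s\ge1$. Suppose that the greatest common divisor $g$ of $L$ has degree $\delta$ with $0<\delta<a$. As in Lemma~\ref{lem:fixS}, $g$ vanishes to the same positive order at all $s$ points.

If this order is at least two, the argument there gives a form $g'$ of degree $\delta$, not proportional to $g$, that is singular at the first $s-1$ points and vanishes at the last. Choose a linear form $\ell$ that vanishes at the last point and does not divide $g$. Then $g'\ell^{a-\delta}$ lies in $L$ and is not divisible by $g$, a contradiction.

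So the order is one. As before, $s=N(n,\delta)-1$ and $\dim L=N(n,a-\delta)-s\ge2$, whence $a\ge2\delta+1$. The inequality $\dim L\ge N(n,a)-sn$ becomes
\begin{equation}\label{eq:count}
\sum\nolimits_{i=1}^{\delta}N(n-1,a-\delta+i)\le(n-1)\sum\nolimits_{i=1}^\delta N(n-1,i).
\end{equation}
But $a-\delta+i\ge2i+1$, and
\[
\frac{N(n-1,2i+1)}{N(n-1,i)}=\prod_{c=1}^{n-2}\frac{2i+1+c}{i+c}\ge\prod_{c=1}^{n-2}\frac{c+1}{c}=n-1,
\]
with equality only for $n=3$. So \eqref{eq:count} forces $n=3$, $\delta=1$, $a=3$, and $s=2$, which was excluded.

Now let $a$ be odd and $q\ge1$. Before the $q$ points are imposed, the system has dimension at least three. It defines a rational map whose image has dimension $\dim\sigma_{s+1}-\dim\sigma_s-1$, which is at least two by AH. Imposing one general point adds to the base locus only a general fiber, which has codimension at least two. The new image is the projection of the old one from a general point on it, and has the same dimension unless the old image was the whole projective space. So the step can be repeated as long as the system has dimension at least three.
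\end{proof}

\begin{proposition}\label{prop:codim}
Let $a\ge3$, $(n,a,s)\ne(3,3,2)$, and $j\ge1$. Assume that $j=1$ or that $a$ is odd. Then $\varphi^{-1}(\sigma_s)$ has codimension at least $\min\{j+1,\codim\sigma_s\}$ in $X^{s+j}$.
\end{proposition}

\begin{proof}
Put $m=s+j$, and suppose that a component $Z$ has codimension $\gamma$ with $\gamma\le j$ and $\gamma<\codim\sigma_s$. Let $B$ be the closure of its image in $(\PP X)^m$. Put $\gamma_1=\codim B$ and $\gamma_2=\gamma-\gamma_1$. Lemma~\ref{lem:scale} gives $\gamma_1\ge1$.

Choose a maximal $S\subsetneq\{1,\dots,m\}$ such that $B$ dominates $(\PP X)^S$. In a general fiber of this projection, each point with index outside $S$ is confined to a proper subvariety of $\PP X$. Hence $|S|\ge m-\gamma_1$, and if equality holds, each of those points sweeps out a divisor.

Let $([b_1],\dots,[b_m])\in B$ be general. The fiber of $Z$ gives an irreducible closed cone $F\subseteq\CC^m$ of dimension $m-\gamma_2$ such that $\sum_it_ib_i\in\sigma_s$ for all $t\in F$. The intersection $F\cap\CC^S$ contains $0$. Let $F'$ be one of its components, so that
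\begin{equation}\label{eq:chain}
\dim F'\ge|S|-\gamma_2\ge m-\gamma\ge s .
\end{equation}
Let $S_0\subseteq S$ index the coordinates that do not vanish identically on $F'$, and put $u=|S_0|$. By constructibility, we may take $S_0$ and $\dim F'$ to be the same for all general points of $B$. The points $[b_i]$, $i\in S_0$, are general, so the preimage of $\sigma_s$ in $X^u$ has a component that dominates $(\PP X)^u$ and has codimension at most
\[
u-\dim F'\le\min\{u-s,\gamma_2\}.
\]
By Lemma~\ref{lem:scale} this forces $u=s$. Hence $F'=\CC^{S_0}$, and equality holds throughout \eqref{eq:chain}.

A general $t\in\CC^{S_0}$ gives a smooth point of $\sigma_s$ with tangent space $T=\sum_{i\in S_0}\T_{b_i}X$. The Zariski tangent space of $F$ at $t$ has dimension at least $m-\gamma_2$ and is mapped into $T$. So $b_1,\dots,b_m$ span a space of dimension at most $\gamma_2$ modulo $T$. The $\gamma_2$ general points $b_i$, $i\in S\setminus S_0$, are already independent modulo $T$. Thus every $b_i$ lies in
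\[
T'=T+\spn\{b_i: i\in S\setminus S_0\}.
\]
This space depends only on the points indexed by $S$, so it contains a divisor of $\PP X$. Its codimension is $\codim\sigma_s-\gamma_2\ge\gamma_1+1\ge2$. This contradicts Lemma~\ref{lem:fixV} with $q=\gamma_2$, a number that is zero when $j=1$.
\end{proof}

\begin{theorem}[Connectedness of real symmetric rank in odd order]\label{thm:odd}
Let $d\ge3$ be odd, $n\ge3$, and $1\le r\le r_g$. If $r=r_g$, assume that $\sigma_{r-1}$ is not a hypersurface. Then the tensors of symmetric rank $r$ in $\Sym^d(\RR^n)$, and those of symmetric border rank $r$, form path-connected sets.
\end{theorem}

\begin{proof}
Here $X(\RR)$ is connected. Apply Lemma~\ref{lem:crit} and Proposition~\ref{prop:codim} with $j=1$. In the remaining case $n=d=r=3$, the set $\varphi(X(\RR)^3\setminus Z_3)$ consists of the sums of cubes of three independent vectors. After reordering the vectors, it is the image of the connected group $\GL_3^+(\RR)$.
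\end{proof}

\section{Connected components of real symmetric rank: even order}\label{sec:even}

Let $d=2k\ge4$, $N=N(n,d)$, and $\tau=\max\{3k,8\}$. We regard $A\in\Sym^d(\RR^n)$ as a functional on forms of degree $d$, with $v^d(f)=f(v)$. Its \emph{catalecticant} $\Cat(A)$ is the quadratic form $f\mapsto A(f^2)$ on the space $\mathcal H_k$ of forms of degree $k$. For a form $g$, the contraction $g\circ A$ is defined by $(g\circ A)(f)=A(gf)$, so that $g\circ v^d=g(v)v^{d-\deg g}$.

Let $\Sigma_{p,q}$ be the Euclidean closure of the set of tensors $v_1^d+\dots+v_p^d-w_1^d-\dots-w_q^d$, and put
\[
P_r=\Sigma_{r,0},\qquad Q_r=\bigcup\nolimits_{q=1}^r\Sigma_{r-q,q}.
\]
The terms of a bounded sum of even powers are bounded, so every element of $P_r$ is a sum of at most $r$ powers. For $A\in Q_r$, the form $\Cat(A)$ has at most $r-1$ positive eigenvalues.

Let $R_{p,q}$ be the set of tensors of rank $r=p+q$ in $\Sigma_{p,q}$. These $r+1$ sets cover the set of tensors of rank $r$ and are closed in it. For $r<N/n$, each is nonempty and path-connected by Lemma~\ref{lem:crit} and Proposition~\ref{prop:codim}. It remains to decide which of them meet. This requires lower bounds on the ranks of special tensors, which the next lemma supplies.

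\begin{lemma}\label{lem:off}
Let $Y=\{g=0\}\subseteq\PP^{n-1}$ be a real hypersurface such that $a=d-\deg g\ge3$ is odd and $(n,a)\ne(3,3)$. Let $sn\le N(n,a)-2$, and let $C\in\Sym^d(\RR^n)$ be such that $g\circ C$ is a general point of $\sigma_s\subseteq\Sym^a(\CC^n)$. Consider decompositions of $A'+C$, where $g\circ A'=0$.
\begin{enumerate}[\upshape (i)]
\item Every such decomposition has at least $s$ terms off $Y$. If it has exactly $s$, their contractions by $g$ form one of the finitely many decompositions of $g\circ C$ of length $s$.
\item The tensors $A'$ for which there is a decomposition with at most $s+u$ terms, more than $s$ of them off $Y$, form a set of dimension at most
\[
\max\{u(n-1)-1,\ (s+u)n-N(n,a)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Contraction by $g$ kills the rank-one tensors on $Y$ and is injective on the others. So the terms off $Y$ correspond to a decomposition of $g\circ C$. Since $\dim\sigma_s=sn$ by AH, we get (i). By Proposition~\ref{prop:codim}, the decompositions of a general point of $\sigma_s$ into $s+j$ terms, $j\ge1$, form a set of dimension at most $\max\{j(n-1)-1,(s+j)n-N(n,a)\}$. The terms on $Y$ contribute at most $(u-j)(n-1)$ further dimensions, which gives (ii).
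\end{proof}

\subsection{Indefinite signatures}

\begin{proposition}\label{prop:indef}
Let $k+2\le r<N/n$ and $p+q=r-1$ with $p,q\ge1$. Then $\Sigma_{p,q}$ contains a tensor of rank $r$. Consequently $R_{p+1,q}$ meets $R_{p,q+1}$.
\end{proposition}

\begin{proof}
A tangent tensor $v^{d-1}l$ is a limit of difference quotients, so it lies in $\Sigma_{1,1}$.

\textsc{Case I:} $r\le d$. We use binary tensors, viewed as functionals on polynomials $f(t)$ of degree at most $d$. Take distinct nonzero reals $\xi_i,\zeta_j$ and put
\[
\omega(t)=t^2\prod\nolimits_{i=1}^{d-r}(t-\xi_i)\prod\nolimits_{j=1}^r(t-\zeta_j).
\]
Since $\deg\omega=d+2$, the residues of $f/\omega$ sum to zero. So for some $\alpha$ and some $\beta\ne0$,
\[
A(f):=\alpha f(0)+\beta f'(0)+\sum\nolimits_i\frac{f(\xi_i)}{\omega'(\xi_i)}=-\sum\nolimits_j\frac{f(\zeta_j)}{\omega'(\zeta_j)} .
\]
The rank of $A$ is exactly $r$, because a shorter decomposition would give a nontrivial relation among at most $d+1$ Hermite interpolation conditions. We can prescribe the signs of the $\omega'(\xi_i)$ by placing at most one $\zeta_j$ immediately to the right of each $\xi_i$ and the rest far to the left. Since $d-r\le p+q-2$, we can arrange that $A\in\Sigma_{p,q}$. Taking $r=d$ also shows that $v^{d-1}l$ has rank $d$ when $v$ and $l$ are independent.

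\textsc{Case II:} $r>d$. This excludes $(n,d)=(3,4)$. Put $N'=N(n-1,d)$ and
\[
u=\min\{r-2,\ \lceil N'/(n-1)\rceil-1\}\ge1,\qquad s=r-1-u\ge1 .
\]
We claim that
\begin{equation}\label{eq:su}
sn+u<N(n,d-1).
\end{equation}
If $s=1$, this follows from $u<N'/(n-1)=N(n,d-1)/d$ and $n\le N(n,d-1)/2$. Otherwise $u(n-1)\ge N'-(n-1)$, so $sn+u=(r-1)n-u(n-1)<N-N'$, as claimed.

Let $Y=\{z=0\}$ be a hyperplane, and fix $v\ne0$ and $e$ with $z(v)=0$ and $z(e)=1$. Put
\[
C=d\,v^{d-1}e+\sum\nolimits_{i=1}^{s-1}\pm w_i^d,\qquad A'=v^{d-1}l+\sum\nolimits_{i=1}^{u-1}\pm x_i^d,
\]
with $p-1$ plus signs and $q-1$ minus signs in all. The $w_i$ are fixed general vectors, while $l$ and the $x_i$ range over $\ker z$. Since $u(n-1)<N'$, AH shows that $A'$ ranges over a set of dimension $u(n-1)$.

The contraction $z\circ C=v^{d-1}+\sum\pm z(w_i)w_i^{d-1}$ is a general point of $\sigma_s$ up to the action of $\GL_n$. By \cite{COV}, a general tensor of rank $s<N(n,a)/n$ and odd order $a\ge3$ has a unique decomposition of length $s$, unless $(n,a,s)=(6,3,9)$. This exception does not arise, as $s\le6$ when $(n,d)=(6,4)$. The unique decomposition of $z\circ C$ uses the point $[v]\in Y$. So, by Lemma~\ref{lem:off}(i), every decomposition of $A'+C$ has more than $s$ terms off $Y$. By Lemma~\ref{lem:off}(ii) and \eqref{eq:su}, some $A'+C$ has rank at least $s+u+1=r$.

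Now start from $v^{d-1}(l+de)$, which has rank $d<r$, and add the signed powers in $A'+C$ one at a time. The rank changes by at most one at each step. So some partial sum has rank exactly $r$, and every partial sum lies in $\Sigma_{p,q}$.
\end{proof}

\subsection{Definite signatures of small rank}

Call a finite set of points \emph{dependent} if it fails to impose independent conditions on $\mathcal H_k$. We use two known results.

Couvreur \cite{Cou} proved that a minimal dependent set of at most $3k$ points is coplanar. For $k=2$ we add that a minimal dependent set of at most eight points lies in a $\PP^3$. Indeed, a relation $\sum\lambda_iv_i^2=0$ with all $\lambda_i\ne0$ says that the values of linear forms at the $v_i$ form an isotropic subspace for $\sum\lambda_it_i^2$.

Blekherman \cite[Theorem~2.1]{Ble} proved that an extreme ray of the cone $\{A:\Cat(A)\succeq0\}$ either is spanned by a power $v^d$ or has catalecticant rank at least $\tau-2$. We need this only in three variables for $k\ge3$ and in four variables for $k=2$.

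\begin{proposition}\label{prop:sep}
If $r\le\tau$, then $P_r\cap Q_r$ contains no tensor of rank $r$.
\end{proposition}

\begin{proof}
We will repeatedly use the following observation. If $\Cat(B)\succeq0$ and its kernel vanishes at a real $v\ne0$, then for a suitable $t>0$ the form $\Cat(B-tv^d)$ is positive semidefinite of rank one less.

Suppose that $A=\sum_{v\in Z}v^d\in Q_r$ has rank $r=|Z|$. Then $\Cat(A)$ has rank less than $r$, so $Z$ contains a minimal dependent set $Z'$. By the results above, $Z'$ lies in a plane if $k\ge3$ and in a $\PP^3$ if $k=2$. The tensor $A'=\sum_{v\in Z'}v^d$ has rank $|Z'|$ and catalecticant rank $|Z'|-1$. Subtracting a multiple of one $v^d$, $v\in Z'$, gives a tensor $A_1$ whose catalecticant is positive semidefinite of rank $|Z'|-2\le\tau-2$.

We claim that $A_1$ spans an extreme ray of catalecticant rank $\tau-2$. Otherwise it is a sum of extreme elements of catalecticant rank less than $\tau-2$, hence a sum of powers. We could then apply the observation and repeat, writing $A_1$ as a sum of $|Z'|-2$ powers. This contradicts the rank of $A'$. So the claim holds, and $Z'=Z$.

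Let $K\subset K_1$ be the kernels of $\Cat(A)$ and $\Cat(A_1)$. Then $K$ has codimension $r-1$ in $\mathcal H_k$, and $K_1=K+\RR f$ for some $f$. A small multiple of any functional annihilating $K_1\mathcal H_k$ can be added to $A_1$ without losing semidefiniteness. By extremality, $K_1\mathcal H_k$ therefore has codimension one among forms of degree $d$. Since $fK\subseteq K\mathcal H_k$, the space $K\mathcal H_k$ has codimension at most $r$.

So any finite scheme $\Gamma\supseteq Z$ on which $K$ vanishes has Hilbert function $h_\Gamma(k)=r-1$ and $h_\Gamma(2k)\le r$. The Hilbert function increases strictly until it reaches the length, and $2k\ge k+2$. Hence $\Gamma=Z$. Thus $K$ cuts out $Z$ as a scheme, and $h_Z(k+1)=r$.

Since $A\in Q_r$ and $\Cat(A)$ has $r-1$ positive eigenvalues, $A$ is a limit of tensors
\[
B_i=u_{i,1}^d+\dots+u_{i,r-1}^d-y_i^d
\]
in which the $u_{i,j}$ are not dependent. Let $L_i\subseteq\mathcal H_k$ be the space of forms vanishing at them. Passing to a subsequence, assume that $L_i$, the points $[u_{i,j}]$, and $[y_i]$ converge; if $y_i=0$, choose $[y_i]$ arbitrarily. The form $\Cat(B_i)$ is negative semidefinite on $L_i$, and $\dim L_i=\dim K$, so $L_i\to K$. Hence the $[u_{i,j}]$ tend to points of $Z$. These limits are distinct, since a collision would produce a tangent vector on which $K$ vanishes. Let $v_0$ be the remaining point of $Z$.

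As $h_Z(k+1)=r$, there are forms $F_i\to F$ of degree $k+1$ with $F_i(u_{i,j})=0$ and $F(v_0)=1$. Choose forms $G_i\to G$ of degree $k-1$ with $G(v_0)=1$. If $[y_i]$ does not tend to $[v_0]$, we also require $G_i(y_i)=0$. In either case $(F_iG_i)(y_i)\ge0$ for large $i$, so $B_i(F_iG_i)\le0$. But the limit of these numbers is $A(FG)=1$, a contradiction.
\end{proof}

\subsection{Definite signatures of large rank}

We now show that $P_r\cap Q_r$ does contain a tensor of rank $r$ once $r>\tau$. The plan is to find a large family of such tensors on a hypersurface and then add general powers.

Let $M\subseteq\PP^{n-1}$ be a smooth irreducible real variety of dimension $m-1\ge1$ with real points. Let $W_d(M)$ be the real span of the tensors $v^d$ with $[v]\in M(\RR)$. Define $P_r(M)$ and $Q_r(M)$ as before, using only such $v$. Let $P(M)=\bigcup_rP_r(M)$, a closed convex cone.

\begin{definition}
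A \emph{bridge of level $\ell$} on $M$ is a semialgebraic subset $\mathcal F$ of $P_\ell(M)\cap Q_\ell(M)$, disjoint from $P_{\ell-1}(M)\cup Q_{\ell-1}(M)$, such that
\[
(\ell-1)m\le\dim\mathcal F\le\dim W_d(M)\le\ell m .
\]
\end{definition}

If $\dim\mathcal F>(\ell-1)m$, the disjointness can always be achieved by shrinking $\mathcal F$.

\begin{lemma}\label{lem:add}
Let $Y=\{g=0\}$ be a smooth hypersurface as in Lemma~\ref{lem:off}. If $Y$ has a bridge of level $\ell$, then $P_r\cap Q_r$ contains a tensor of rank $r$ whenever $\ell\le r\le N/n$.
\end{lemma}

\begin{proof}
Put $h=\dim W_d(Y)=N-N(n,a)$ and $s=r-\ell$. From $\ell(n-1)\ge h>n-1$ we get $\ell\ge2$ and $sn\le N-\ell n\le N(n,a)-2$. Let $C$ be a sum of $s$ general real powers. Replace the bridge $\mathcal F$ by a compact semialgebraic subset of the same dimension. For $A'\in\mathcal F$ and $\varepsilon>0$ we have $A'+\varepsilon C\in P_r\cap Q_r$.

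Suppose that $A'+\varepsilon C$ has a real decomposition with at most $r-1$ terms. If exactly $s$ terms are off $Y$, then by Lemma~\ref{lem:off}(i) their sum is $\varepsilon C'$, where $C'$ lies in a finite set independent of $\varepsilon$ and $A'$. Then $A'+\varepsilon(C-C')$ lies in the closed set $P_{\ell-1}(Y)\cup Q_{\ell-1}(Y)$. Fix $\varepsilon$ so small that this is impossible for every $A'\in\mathcal F$. By Lemma~\ref{lem:off}(ii), $A'$ then lies in a set of dimension at most
\[
\max\{(\ell-1)(n-1)-1,\ h-n\}<\dim\mathcal F .
\]
Any $A'\in\mathcal F$ outside this set gives the required tensor.
\end{proof}

We have two ways to build bridges. The first applies when $m$ divides $\dim W_d(M)$.

\begin{lemma}\label{lem:wall}
Suppose that $\dim W_d(M)=\rho m$, that $P_\rho(M)$ has nonempty interior in $W_d(M)$, and that $P_\rho(M)\ne P(M)$. Then $M$ has a bridge inside the interior $\Omega$ of $P(M)$. If $Q_\rho(M)$ does not meet $\Omega$, the bridge can be taken open and of level $\rho+1$.
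\end{lemma}

\begin{proof}
The open cone $U=\Omega\setminus P_\rho(M)$ is nonempty and not dense in $\Omega$. So its boundary separates $\Omega$ and has codimension one. Stratify $\Omega$ compatibly with $U$, $\partial U$, and $Q_\rho(M)$. We find $p\in\Omega$ near which $\partial U$ is a smooth hypersurface $D\subseteq P_\rho(M)$, with one side that lies in $U$ and is either contained in $Q_\rho(M)$ or disjoint from it.

In the first case, $D\subseteq P_\rho(M)\cap Q_\rho(M)$ and $\dim D=\rho m-1>(\rho-1)m$. This gives a bridge of level $\rho$.

In the second case, let $\{H=0\}$ be the tangent hyperplane of $D$ at $p$. It passes through the origin because $\partial U$ is a cone. Since $p\in\Omega$, there are real points of $M$ with $H(v^d)>0>H(w^d)$. For $A$ on the chosen side and close to $p$, the lines $A+tv^d$ and $A+tw^d$ meet $D$ at values of $t$ with opposite signs. Hence $A\in P_{\rho+1}(M)\cap Q_{\rho+1}(M)$, and these $A$ form an open bridge of level $\rho+1$.
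\end{proof}

The second construction is a signed version of the differential Horace method. Write $\T^a_vM$ for the tangent space at $v^a$ to the cone of $a$th powers of points of $M$.

\begin{lemma}\label{lem:horace}
Let $E=M\cap\{z=0\}$ be a smooth irreducible real hyperplane section such that $W_d(E)$ is the kernel of $z\,\circ\colon W_d(M)\to W_{d-1}(M)$. Suppose there are real vectors $x_1,\dots,x_u,v_0,\dots,v_b$ over $E$ and $w_1,\dots,w_s$ over $M\setminus E$ such that
\begin{enumerate}[\upshape (H1)]
\item the spaces $\T^d_{x_i}E$ and the tensors $v_1^d,\dots,v_b^d$ span $W_d(E)$;
\item the tensors $x_i^{d-1}$ and the spaces $\T^{d-1}_{v_j}E$, $0\le j\le b$, and $\T^{d-1}_{w_i}M$ span $W_{d-1}(M)$.
\end{enumerate}
Then $P_\ell(M)\cap Q_\ell(M)$ has nonempty interior in $W_d(M)$, where $\ell=u+b+1+s$.
\end{lemma}

\begin{proof}
Near each $x_i$ and $v_j$, parametrize the real cone over $M$ analytically by $\psi(v,\lambda)$, where $v$ lies over $E$, $\psi(v,0)=v$, and $z(\psi(v,\lambda))=\lambda$. Letting all the vectors vary, put
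\[
A_\eta=\sum\nolimits_i\psi(x_i,\eta\lambda_i)^d+\sum\nolimits_jt_j\,\psi(v_j,\eta/t_j)^d+\eta\sum\nolimits_iw_i^d
\]
for small $\eta>0$. Fix a linear projection $\pi\colon W_d(M)\to W_d(E)$. The pair $\Psi_\eta=(\pi A_\eta,\ \eta^{-1}z\circ A_\eta)$ expresses $A_\eta$ in linear coordinates. As $\eta\to0$, it converges with its derivatives, locally uniformly where all $t_j\ne0$, to
\[
\Psi_0=\Bigl(\sum x_i^d+\sum t_jv_j^d,\ \ \sum\lambda_ix_i^{d-1}+\sum v_j^{d-1}+\sum z(w_i)w_i^{d-1}\Bigr).
\]

The map $\Psi_0$ is defined for all $t_j$. At $\lambda=0$ and $t=0$ its differential is block diagonal, and (H1) and (H2) say that $(t_0,\Psi_0)$ is a submersion there. The same is then true at a nearby point with $t_0=0$ and $t_1,\dots,t_b>0$. So $\Psi_0$ has two regular points with the same image, both with $t_1,\dots,t_b>0$, one with $t_0>0$ and the other with $t_0<0$. Take small neighborhoods of these two points. For small $\eta$, both of their images under $\Psi_\eta$ contain a neighborhood of the common value. The first image lies in $P_\ell(M)$ and the second in $Q_\ell(M)$.
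\end{proof}

\begin{proposition}\label{prop:bridge}
A smooth plane cubic with disconnected real locus has a bridge. So does $\PP^{n-1}$ for every $n\ge3$ with $(n,d)\ne(3,4)$.
\end{proposition}

\begin{proof}
Let $E$ be such a cubic, or, for $d=4$, a smooth intersection of two quadrics in $\PP^3$ with disconnected real locus. Its $k$th Veronese image is an elliptic normal curve of degree $\rho=3k$ or $\rho=8$ respectively, and $\dim W_d(E)=2\rho$. By \eqref{eq:pal}, $P_\rho(E)$ has nonempty interior. Baldi, Blekherman, and Sinn \cite{BBS} proved that the cone of quadratic moments of an elliptic normal curve of degree $\rho$ with disconnected real locus has Carath\'eodory number $\rho+1$. Thus $P_\rho(E)\ne P(E)$.

For $A$ in the interior of $P(E)$, the form $\Cat(A)$ is positive semidefinite of rank $\rho$, and its kernel consists of the forms vanishing on $E$. Hence $A\notin Q_\rho$. By Lemma~\ref{lem:wall}, $E$ has an open bridge $\mathcal F_E$ of level $\rho+1$. This proves the first statement. For $\PP^{n-1}$ we distinguish four cases.

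\textsc{Case I:} $(n,d)=(3,6)$ or $(4,4)$. Here the curves $E$ above are cut out by forms of degree $k$. So $A\in\mathcal F_E$ determines $E$, and every positive decomposition of $A$ is supported on $E$. It follows that $A\notin P_\rho\cup Q_\rho$. The curves move in a family of dimension $9$, respectively $16$. So $(P_{\rho+1}\cap Q_{\rho+1})\setminus(P_\rho\cup Q_\rho)$ has dimension at least $9+18$, respectively $16+16$. Both numbers equal $\rho n$, so this set is a bridge.

\textsc{Case II:} $(n,d)=(5,4)$. Let $M\subseteq\PP^4$ be a general intersection of two quadrics with real points, and $E$ a general hyperplane section with real points. The spaces $W_4(E)$, $W_4(M)$, $W_3(M)$ have dimensions $16$, $41$, $25$. We apply Lemma~\ref{lem:horace} to general points, with $u=8$, $b=0$, and $s=5$.

Condition (H1) follows from \eqref{eq:pal}. The five $w_i$ are linearly independent, so their tangent spaces in degree three are independent. The cubic sections of $M$ singular at them thus form a space of dimension $10$. Over $\CC$, the surface $M$ is the anticanonical image of the plane blown up at five general points. A quadric section singular at the $w_i$ would be a plane sextic with ten general double points, which does not exist by AH. So our ten-dimensional space restricts injectively to $E$, where one general tangent vector and eight general points reduce it to zero. This is (H2).

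Hence $P_{14}\cap Q_{14}$ contains an open subset of $W_4(M)$. A general element of $W_4(M)$ determines $M$ through the kernel of its catalecticant, and $M$ moves in a family of dimension $26$. So $\dim(P_{14}\cap Q_{14})\ge67>13\cdot5$, which gives a bridge of level $14$.

\textsc{Case III:} $n$ divides $N$, and $(n,d)\ne(3,4),(5,4)$. Put $\rho=N/n$. By AH, $P_\rho$ has nonempty interior. The ratio $N(n,2k)/(nN(n,k))$ is nondecreasing in $n\ge3$. It is at least one for $n=3$ and $k\ge4$, and for $(n,k)=(4,3),(6,2)$. Hence $N(n,k)\le\rho$ in the present case.

Following \cite{DK}, consider the nonnegative form $\sum_{i=1}^{n-1}\prod_{j=1}^k(t_i-jt_0)^2$. Its real zero set is the grid $\{1,\dots,k\}^{n-1}$. The dimension of the span of the $d$th powers of the grid points is the number of monomials in $t_1,\dots,t_{n-1}$ of degree at most $2k$ with all exponents below $k$. This number is
\[
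N-(n-1)N(n,k)+\tbinom{n-1}{2}>\rho .
\]
Every positive decomposition of a positive combination of these powers is supported on the grid. So a general such combination is not in $P_\rho$, and Lemma~\ref{lem:wall} applies.

\textsc{Case IV:} $n$ does not divide $N$, and $(n,d)\ne(3,6),(4,4)$. Put $\ell=\lceil N/n\rceil$ and $e=\ell n-N$, so that $1\le e\le n-1$. Write $N(n-1,d)=u(n-1)+b$ with $0\le b\le n-2$, and put $s=\ell-u-b-1$. We first show that
\begin{equation}\label{eq:need}
u\ge e+b,\quad\text{and no nonzero form of degree $d-2$ is singular at $s$ general points.}
\end{equation}

If $d=4$, then $N/n=(n+1)(n+2)(n+3)/24$, so $n$ is even and at least $8$. Then $b=0$, $u=n(n+1)(n+2)/24\ge n$, and $s>(n+1)(n+2)/8-1\ge n$. This gives \eqref{eq:need}.

If $d\ge6$, put $c=N(n-1,d-1)$. A direct computation gives
\[
sn-N(n,d-2)=c+e-u-b(n-1)-n .
\]
For $n=3$ we have $3\mid d$, so $k\ge6$ and $(u,b,e)=(k,1,2)$, and the right side is $k-3>0$. For $n\ge4$ we have $c\ge\binom{n+3}{5}\ge2(n-1)^2$ and
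\[
2(n-1)\le u\le\frac{(n+d-2)\,c}{d(n-1)}\le\frac c2,\qquad b(n-1)+n-e\le(n-1)^2\le\frac c2 .
\]
So in all cases $u\ge e+b$ and $sn\ge N(n,d-2)$. Now AH gives \eqref{eq:need}. Its exceptions do not arise, since $(n,d)=(4,6)$ and $(5,6)$ belong to Case~III.

Apply Lemma~\ref{lem:horace} to $M=\PP^{n-1}$ and general points. Condition (H1) holds by AH. Since $b+1\le n-1$, the points $v_j$ and $w_i$ together are general up to a change of coordinates. Their number $\ell-u$ satisfies $(\ell-u)n=N(n,d-1)+e+b-u\le N(n,d-1)$. So by AH their tangent spaces in degree $d-1$ are independent. The forms of degree $d-1$ annihilating all $\T^{d-1}_{v_j}E$ and $\T^{d-1}_{w_i}M$ therefore form a space of dimension $u-e+1\le u$. By \eqref{eq:need} it restricts injectively to $E$, where the $u$ general points $x_i$ reduce it to zero. This is (H2), and we obtain a bridge of level $\ell$.
\end{proof}

\subsection{The number of components}

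\begin{theorem}[Components of real symmetric rank in even order]\label{thm:B}
Let $d=2k\ge4$, $n\ge3$, $1\le r<N(n,d)/n$, and $\tau=\max\{3k,8\}$. The number of connected components of the set of tensors of symmetric rank $r$ in $\Sym^d(\RR^n)$ is
\[
\begin{cases}
r+1&\text{if } r\le k+1,\\
3&\text{if } k+2\le r\le\tau,\\
1&\text{if } r>\tau.
\end{cases}
\]
\end{theorem}

\begin{proof}
Recall that the set is covered by the $r+1$ nonempty, connected, relatively closed sets $R_{p,q}$. Any $k+1$ distinct points impose independent conditions on $\mathcal H_k$. So for $r\le k+1$, the catalecticant has rank $r$ on the whole set. Its signature is then locally constant and equals $(p,q)$ on $R_{p,q}$. This gives $r+1$ components.

For $r\ge k+2$, the union of the $R_{p,q}$ with $p,q\ge1$ is connected by Proposition~\ref{prop:indef}. If also $r\le\tau$, then $R_{r,0}$ and $R_{0,r}=-R_{r,0}$ meet no other $R_{p,q}$, by Proposition~\ref{prop:sep}. This gives three components.

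Let $r>\tau$, and let $\nu$ be the least integer with $3\le\nu\le n$ and $r\le N(\nu,d)/\nu$. We work in $\nu$ variables. If $\nu=3$, then $d\ge8$, and by Proposition~\ref{prop:bridge} a plane cubic has a bridge of level at most $3k+1\le r$. If $\nu\ge4$, then $(\nu-1,d)\ne(3,4)$ because $r>8$, so a hyperplane has a bridge. Its level is at most $\lfloor N(\nu-1,d)/(\nu-1)\rfloor+1\le r$, by the minimality of $\nu$.

In both cases Lemma~\ref{lem:add} gives a tensor of rank $r$ in $P_r\cap Q_r$. It cannot lie in $\Sigma_{0,r}=-P_r$, so $R_{r,0}$ meets some $R_{p,q}$ with $p,q\ge1$. By symmetry so does $R_{0,r}$, and the set is connected.
\end{proof}

For example, the ternary quartics of real rank four form three components rather than five, and the quartics of real rank nine in five or more variables form one. A bridge of level $\ell$ on a projective space consists of tensors of border rank $\ell$. So the count $r+1$ for symmetric border rank in \cite[Theorem~4.5(ii)]{CLQY} fails as well, for instance when $d=4$, $r=9$, and $n\ge5$.

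\section{Conclusion}

Theorem~\ref{thm:A} settles the path-connectedness of real rank and real border rank below the generic rank. Theorems~\ref{thm:odd} and \ref{thm:B} determine the components of real symmetric rank for all $n,d\ge3$ and $r<N(n,d)/n$. Two questions are not answered here. The first is the case $r=r_g$ when $\sigma_{r_g-1}$ is a hypersurface. Proposition~\ref{prop:hyp} shows that connectedness can fail there, but we do not classify the formats in which it does; rank $19$ in the format $7\times7\times7$ is a concrete open instance. The second is the exact number of components of symmetric border rank in even order. The tensors of Proposition~\ref{prop:indef} have border rank less than $r$, so they give no information about it.

\end{document}
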